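# Equivalence of Non-Equilibrium Ensembles in the Thermodynamic Limit: The Lorenz '96 Model with Weak Conservative Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallavotti and Lucarini found numerically that the Lorenz '96 model keeps its statistics when the constant viscosity is replaced by a time-reversible one that fixes the energy. We prove this equivalence in the limit of many sites, when both equations are perturbed by the same energy-conserving noise. The rate of the noise may be an arbitrarily small fraction of the rate of the nonlinear motion. The forcing $R$ is large and independent of the number $N$ of sites. The two ensembles converge to the same state of the infinite lattice, and their averages of local observables differ by $O(N^{-1+\kappa})$ for every $\kappa>0$. The fluctuating viscosity concentrates at the constant one, and the two stationary processes have the same limit. The energy and momentum per site are of order $R^{4/3}$ and $R^{1/3}$, as in the simulations. No chaotic hypothesis or mixing assumption is used.

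**Key words:** Equivalent Ensembles, Reversible Viscosity, Gaussian Thermostat, Thermodynamic Limit, Relative Entropy

## 1 Introduction

A forced system can become stationary only if something takes away the work done on it. In macroscopic equations this is usually a friction with a constant coefficient, which breaks time reversal. Alternatively, the coefficient can be a Lagrange multiplier that keeps the energy fixed, and then the equations are reversible. Gallavotti conjectured that the two choices define equivalent ensembles of stationary states, as the canonical and microcanonical distributions do in equilibrium [1].

### 1.1 Equivalence of Ensembles

Gallavotti and Lucarini [2] tested the conjecture on the Lorenz '96 model [3], mostly with $N=32$ sites and forcing $8\le R\le2048$. They examined four properties:

**(1)** Matching the mean energies amounts to matching the mean viscosities.

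**(2)** Smooth observables, and their time averages, have the same statistics in both models.

**(3)** The reversible model obeys the fluctuation relation.

**(4)** The Lyapunov spectra agree.

They also confirmed that the energy grows as $R^{4/3}$ and the momentum as $R^{1/3}$. The later evidence, for shell models [4] and the Navier–Stokes equations [5, 6], is numerical as well.

The theoretical results known to us stop short of an unconditional statement on stationary states of a spatially extended system.

- Evans and Sarman [7] and Ruelle [8] derive the equivalence of thermostats from assumptions of mixing or spatial ergodicity.
- Gallavotti and Presutti [9] prove that motions with different thermostats agree in the thermodynamic limit, over a fixed time interval.
- Mean-field limits with a Gaussian thermostat have been proved over finite times for kinetic models [10, 11] and for the Lorentz gas [12].

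Here we prove (1) and (2) in the thermodynamic limit, with a rate. The price is a weak conservative noise, a device familiar from the theory of hydrodynamic limits [13].

### 1.2 Our Model

Let $j\in\mathbb Z_N$, $N\ge5$, and put
$$B_j(X)=X_{j-1}(X_{j+1}-X_{j-2}),\qquad M=\sum_jX_j,\qquad E=\tfrac12|X|^2=\tfrac12Nr^2 .$$
Thus $r=r(X)$ is the root mean square amplitude, and it is also the typical rate of the nonlinear motion. Fix $\delta\in(0,1]$ and consider the Itô equation
$$dX=\big(B(X)+R\mathbf 1-\nu X\big)dt+\Big[r\sqrt{2\gamma}\,\Pi\,dW-\gamma\big(1-\tfrac1N\big)X\,dt\Big],\qquad \gamma=\delta\max(r,R^{3/5}).\tag{1.1}$$
Here $W$ is a Brownian motion in $\mathbb R^N$ and $\Pi$ is the orthogonal projection on $X^\perp$. The bracket is a Brownian motion on the energy sphere, so it neither supplies nor removes energy. Its rate is the fraction $\delta$ of the nonlinear rate. The cutoff $R^{3/5}$ lies far below the typical value of $r$.

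The two models differ only in the viscosity:
$$\nu=1\quad\text{(irreversible)},\qquad\qquad \nu=\alpha(X)=\frac{RM}{2E}\quad\text{(reversible)}.$$
For $\delta=0$ they are the equations of [2].

The reversible model conserves $r$. Let $\mu^{\rm rev}_{N,r}$ be its stationary distribution on the corresponding sphere. In the irreversible model the ball $r\le R$ is invariant and attracting. Let $\mu^{\rm irr}_N$ be any of its stationary distributions.

A *local observable* is a smooth function $g$ of finitely many coordinates, whose derivatives up to order two grow at most polynomially. A bar denotes the average over the $N$ translations. Put $\mathcal J=[R^{3/5},R]$.

**Theorem.** *For every $\delta\in(0,1]$ there is $R_0$ such that the following holds for $R\ge R_0$. There are translation invariant probability measures $\mu_r$ on $\mathbb R^{\mathbb Z}$, $r\in\mathcal J$, with exponentially decaying correlations and $\mu_r(X_0^2)=r^2$. The function $\hat\alpha(r)=R\mu_r(X_0)/r^2$ is strictly decreasing. It equals $1$ at a point $r_R$, which satisfies*
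$$\delta R^2/16\le r_R^3\le R^2/\delta .\tag{1.2}$$
*For every local observable $g$ and all $\kappa,q>0$ there is $K$, independent of $N$ and of $r\in\mathcal J$, such that:*

**(a)** *The stationary averages satisfy*
$$|\mu^{\rm rev}_{N,r}(\bar g)-\mu_r(g)|\le KN^{-1+\kappa},\qquad |\mu^{\rm irr}_{N}(\bar g)-\mu_{r_R}(g)|\le KN^{-1+\kappa}.$$

**(b)** *Take any initial datum, with radius $r\in\mathcal J$ in the reversible model and radius at most $R$ in the irreversible one. At any time $t\ge N$, with probability at least $1-KN^{-q}$, the value $\bar g(X(t))$ is within $N^{-1/2+\kappa}$ of $\mu_r(g)$ or $\mu_{r_R}(g)$, respectively.*

**(c)** *If the radius of the reversible model tends to $r_R$, the translation invariant stationary processes of the two models converge in law to the same process, on finite sets of sites and bounded time intervals.*

**Corollary (equivalence).** *Let $R\ge R_0$ and $r\in\mathcal J$. Suppose that one of the two conditions*
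$$\tfrac12Nr^2=\mu^{\rm irr}_N(E),\qquad\qquad\mu^{\rm rev}_{N,r}(\alpha)=1$$
*holds. Then the other holds with relative error $O(N^{-1+\kappa})$, and for every local observable*
$$\mu^{\rm rev}_{N,r}(\bar g)-\mu^{\rm irr}_N(\bar g)=O(N^{-1+\kappa}).$$

This gives property (1) and the static part of (2). Part (c) covers time averages and time correlations. By (b) with $g=X_0$, the reversible viscosity itself tends to $1$, and not only its mean. By (1.2), the limits $r_R^2/2$ of $E/N$ and $r_R^2/R$ of $M/N$ have the exponents $4/3$ and $1/3$.

Section 2 proves that a model with additive noise loses memory at a rate independent of $N$. Section 3 compares both ensembles with that model. Section 4 discusses the scope of the result. The Appendices treat the infinite lattice and the rate in (a).

## 2 Properties of the Irreversible Model with Additive Noise

Put $\Lambda=8/\delta$ and, for $\varepsilon\le1/2$, $\mathcal P_\varepsilon=[0,\Lambda]\times[-\varepsilon,\varepsilon]^2$. For $p=(\lambda,h,a)\in\mathcal P_\varepsilon$ consider
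$$dx=b_p(x)\,ds+\sqrt2\,dW,\qquad b_p(x)=\lambda B(x)+h\mathbf 1-(1+a)x,\tag{2.1}$$
with generator $\mathcal L=\mathcal L_p$ and semigroup $P_s$. For $h=a=0$ the standard Gaussian measure $\Gamma$ is stationary. For large $\lambda$ this dynamics has a positive Lyapunov exponent [14], so we cannot rely on contraction of trajectories.

The constants $C,c>0$ depend only on $\delta$ and on displayed exponents. They never depend on $N$, $\varepsilon$ or $R$. Absolute constants are written $C_0$, and $|j-k|$ is the distance on the ring.

At fixed $N$, the identity $x\cdot B(x)=0$ gives Gaussian tails for $\sup_{s\le T}|x_s|$, and the Jacobian satisfies $\|\partial b\|\le C(1+|x|)$. This provides the integrability needed below for differentiation under expectations and for Itô's formula.

### 2.1 Local Energy Bounds

As in the theory of infinite dynamics [15], we measure the energy near a site on a scale that depends on the configuration. Fix $\eta\in(0,1]$ with $\Lambda\eta$ below a small absolute constant. Let $\ell_j(x)$ be the unique positive solution of
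$$\sum_k\frac{1+x_k^2}{(\ell+|k-j|)^2}=\eta^2,\qquad\text{and put}\quad U_j=e^{\ell_j}.$$
The function $\ell_j$ is smooth and nondecreasing in each $|x_k|$. Moreover
$$1\le\ell_j\le\eta^{-1}(N+|x|^2)^{1/2},\qquad |x_j|\le\eta\ell_j,\qquad|\ell_j-\ell_k|\le|j-k|.$$
If $\ell'_j$ is defined with $\eta/3$ in place of $\eta$, then
$$|z_k|\le2|x_k|+1\ \text{ for all }k\quad\Longrightarrow\quad\ell_j(z)\le\ell_j'(x).\tag{2.2}$$

**Lemma 1.** *Let $q\ge1$. For $p\in\mathcal P_{1/2}$ and $0\le\theta\le q$,*
$$\mathcal Le^{\theta\ell_j}\le\theta\,(C_q-\ell_j/4)\,e^{\theta\ell_j}.\tag{2.3}$$
*If $x_s$ solves (2.1) from $x$, even with an adapted parameter $p_s\in\mathcal P_{1/2}$, then*
$$\|U_j(x_s)\|_q\le C_q\,U_j(x)^{e^{-s/8}},\qquad \|\ell_j(x_s)\|_q\le C_q+e^{-s/8}\ell_j(x).\tag{2.4}$$
*The same holds for $\ell'_j$.*

*Proof.* Write $\ell=\ell_j$, $w_k=(\ell+|k-j|)^{-1}$ and $Z=\sum_k(1+x_k^2)w_k^3$. Then $\ell^{-3}\le Z\le\eta^2/\ell$ and $\sum_kw_k^2\le3/\ell$. Implicit differentiation gives
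$$\partial_k\ell=\frac{x_kw_k^2}{Z},\qquad Z|\nabla\ell|^2\le\frac1\ell,\qquad Z\Delta\ell\le\sum_kw_k^2+3|\nabla\ell|^2\sum_k(1+x_k^2)w_k^4\le\frac6\ell.\tag{2.5}$$
Conservation of energy by $B$ gives
$$\sum_kw_k^2x_kB_k=\sum_kx_{k-1}x_kx_{k+1}(w_k^2-w_{k+1}^2)\le C_0\sum_k|x_kw_k|^3\le C_0\eta^3.$$
Also $\sum|x_k|w_k^2\le\eta\sqrt{3/\ell}$ and $\sum x_k^2w_k^2\ge\eta^2-3/\ell$. Hence
$$Z\big(\mathcal L\ell+\theta|\nabla\ell|^2\big)\le C_0\Lambda\eta^3-\tfrac12\eta^2+\eta\sqrt{3/\ell}+(8+q)/\ell .$$
For large $\ell$ the right side is at most $-\eta^2/4$, and we divide by $Z\le\eta^2/\ell$. For bounded $\ell$ we use $Z\ge\ell^{-3}$. This proves (2.3).

Now take $\theta(s')=qe^{-(s-s')/8}$. By (2.3),
$$(\partial_{s'}+\mathcal L)e^{\theta\ell}\le\theta(C_q-\ell/8)e^{\theta\ell}\le C'_q\theta .$$
Integration over $[0,s]$ gives the first bound in (2.4). The second follows from the first. ∎

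Let $A_n=\{k:|k-j|\le n\}$. Let $\xi$ solve the linearized equation $\dot\xi=\partial b(x_s)\xi$ with $\xi(0)=e_j$. We also allow its restriction $\dot\xi=1_{A_n}\partial b(x_s)\xi$.

**Lemma 2.** *There is $C_1$ such that, in both cases and for $q=1,2$,*
$$\mathbb E\sum_ke^{3|k-j|}U_k(x_s)|\xi_k(s)|^q\le e^{C_1s}U_j(x).$$

*Proof.* We have $\frac d{ds}|\xi_k|^q\le C_0\Lambda\eta\,\ell_k\sum_{|i-k|\le2}|\xi_i|^q$. The numbers $e^{3|k-j|}U_k\ell_k$ at neighbouring sites have absolutely bounded ratios. By (2.3), the drift of the sum is therefore at most
$$\sum_ke^{3|k-j|}U_k|\xi_k|^q\,\big(C_1-\ell_k/4+C_0\Lambda\eta\,\ell_k\big).$$
We choose $\eta$ so that $C_0\Lambda\eta\le1/4$ and apply Gronwall's inequality. ∎

For a $C^1$ function $\varphi$ define
$$[\varphi]_k=\sup_x\frac{|\partial_k\varphi(x)|}{U_k(x)},\qquad[\varphi]=\sum_k[\varphi]_k .$$
Local observables have $[\varphi]$ bounded uniformly in $N$. Since $\partial_jP_s\varphi=\mathbb E[\nabla\varphi(x_s)\cdot\xi(s)]$, Lemma 2 yields
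$$[P_s\varphi]_j\le\sum_ke^{C_1s-3|k-j|}[\varphi]_k.\tag{2.6}$$

### 2.2 Loss of Memory

We use Bismut's integration by parts formula [16]. Let $\zeta$ be adapted and absolutely continuous, with $\zeta(0)$ deterministic. Then
$$\zeta(0)\cdot\nabla P_s\psi(x)=\mathbb E\big[\zeta(s)\cdot\nabla\psi(x_s)+\psi(x_s)D_s\big],\qquad D_s=\frac1{\sqrt2}\int_0^s(\partial b\,\zeta-\dot\zeta)\cdot dW.\tag{2.7}$$
Three choices of $\zeta$ are needed.

**(i)** Take $\zeta=(1-s)_+e_j$. For $T\ge1$ this gives $\partial_jP_T\psi=\mathbb E[\psi(x_T)D]$. Here $D$ depends only on the path up to time $1$, and $\|D\|_q\le C_q\ell_j(x)$.

**(ii)** Let $\psi$ be independent of the coordinates in $A_L$, and let $\zeta$ be the linearized solution restricted to $A_L$. Only the boundary of $A_L$ contributes to $D_T$. Lemma 2 gives
$$|\partial_jP_T\psi|\le Ce^{(C_1T-3L)/2}U_j^{1/2}\|\psi\|_\infty.$$

**(iii)** Take $\zeta(s')=(s'/s)e_k$. It follows that $x_s$ has a law $f\Gamma$ with $\partial_k\log f=\mathbb E[D_s|x_s]+x_{s,k}$. Hence the Fisher information $I_k=\int(\partial_kf)^2f^{-1}d\Gamma$ is locally bounded for $s>0$. At $s=1$ we have $I_k\le C\ell_k(x)^2$.

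The next lemma uses the one-dimensional entropy argument of Holley and Stroock [17]: entropy is dissipated throughout an interval, but enters only through its ends. Marcovici and Taati [18] use a related argument for finite-state systems with a stationary product measure. We apply it to the entropy conditioned on the exterior of the interval.

**Lemma 3.** *Let $T\ge2$, $L=\lceil e^{T/8}\rceil$ and $p\in\mathcal P_{1/L}$. Then, with $C$ independent of $T$,*
$$|\partial_jP_T\psi(x)|\le Ce^{-T/32}\,U_j(x)^{1/2}\,\|\psi(x_T)\|_4 .$$

*Proof.* Let $\Gamma_n$ denote integration of the coordinates in $A_n$ against $\Gamma$. Let $f\Gamma$ be the law of $x_s$, and put
$$f_n=\Gamma_nf,\qquad H(f)=\int f\log f\,d\Gamma,\qquad S_n=H(f)-H(f_n).$$
Thus $S_n$ is the relative entropy of $f\Gamma$ with respect to $f_n\Gamma$. It is nondecreasing in $n$. Gross's logarithmic Sobolev inequality [19], applied to the coordinates in $A_n$, gives $S_n\le\frac12\sum_{k\in A_n}I_k$.

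The law of $x_s$ solves the continuity equation with velocity $v=\lambda B+h\mathbf 1-ax-\nabla\log f$. By (iii), both $v$ and $\nabla\log f$ are square integrable. The chain rule for the entropy [20, Ch. 10] therefore applies to $f$ and to its marginals. For almost every $s$,
$$\dot S_n=\int v\cdot\nabla(\log f-\log f_n)\,f\,d\Gamma .$$
We estimate the three parts of $v$, writing $q_k=\|\ell_k(x_s)^2\|_2$.

- By convexity, $I_k(f_n)\le I_k(f)$. So $-\nabla\log f$ contributes at most $-\sum_{k\in A_n}I_k$.
- The term $h-ax_k$ cancels between $f$ and $f_n$ when $k\notin A_n$. For $k\in A_n$ it contributes at most $2L^{-1}q_k\sqrt{I_k}$.
- We have $B\cdot\nabla=\sum_ix_{i-1}(x_{i+1}\partial_i-x_i\partial_{i+1})$, and each summand preserves $\Gamma$. So there is no contribution to $H(f)$. Only the summands that straddle the boundary of $A_n$ contribute to $H(f_n)$.

Altogether,
$$\dot S_n\le\sum_{k\in A_n}\Big(-I_k+\frac2Lq_k\sqrt{I_k}\Big)+C\sum_{n<|k-j|\le n+2}q_k\sqrt{I_k}.$$
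Average over the size of the interval by setting $S=(1-e^{-1/L})\sum_{n\ge0}e^{-n/L}S_n$. A site $k$ belongs to $A_n$ with total weight $e^{-|k-j|/L}$. It is a boundary site with weight at most $CL^{-1}e^{-|k-j|/L}$. Hence
$$\dot S\le\sum_ke^{-|k-j|/L}\Big(-\frac12I_k+\frac C{L^2}q_k^2\Big)\le-S+C\big(L^{-1}+L^3e^{-s/2}\big)\ell_j(x)^4,$$
where we used (2.4). By (iii), $S(1)\le CL^3\ell_j(x)^2$. Therefore, at time $T-1$,
$$S_L\le eS\le CL^{-1}\ell_j(x)^4.$$
Pinsker's inequality now gives, for every $x$ and every bounded $\psi$,
$$|P_{T-1}(\psi-\Gamma_L\psi)(x)|\le CL^{-1/2}\ell_j(x)^2\|\psi\|_\infty .$$
Apply (i) to $\psi-\Gamma_L\psi$, using the last bound at the point $x_1$. Apply (ii) to $\Gamma_L\psi$. The result is
$$|\mathbb E[\psi(x_T)D]|\le Ce^{-T/16}U_j(x)^{1/2}\|\psi\|_\infty .$$
This extends to bounded measurable $\psi$.

For unbounded $\psi$, split it at the level $e^{T/32}\|\psi(x_T)\|_4$. The last estimate handles the lower part. The upper part has $L^2$ norm at most $e^{-T/32}\|\psi(x_T)\|_4$, and we use (i) and the Cauchy–Schwarz inequality. ∎

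We combine this with the sublinear exponent in (2.4). Lyapunov functions with such an exponent were used to prove gradient contraction by Hairer and Mattingly [21].

**Proposition 4.** *There is $\varepsilon_0=\varepsilon_0(\delta)>0$ such that, for $p\in\mathcal P_{\varepsilon_0}$ and all $N$ and $s\ge0$,*
$$[P_s\varphi]_j\le Ce^{-cs}\sum_ke^{-c|k-j|}[\varphi]_k .$$

*Proof.* Let $T$ be large, let $n=\lceil(C_1+1)T\rceil$, and suppose $p\in\mathcal P_{1/L}$ as in Lemma 3. Let $\varphi^{(n)}$ be $\varphi$ with the coordinates in $A_n$ set to zero. By monotonicity of the weights, $[\varphi^{(n)}]_k\le[\varphi]_k$, and it vanishes for $k\in A_n$. For the same reason,
$$|\varphi-\varphi^{(n)}|\le\sum_{k\in A_n}[\varphi]_kU_k^2.\tag{2.8}$$
For $k\in A_n$, (2.4) gives
$$\|U_k(x_T)^2\|_4\le C\exp\big(2e^{-T/8}(\ell_j(x)+n)\big)\le CU_j(x)^{1/2}.$$
Apply Lemma 3 to $\varphi-\varphi^{(n)}$, and (2.6) to $\varphi^{(n)}$. We obtain $[P_T\varphi]_j\le\sum_k\mathcal K(|k-j|)[\varphi]_k$, where
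$$\mathcal K(d)=Ce^{-T/32}\quad(d\le n),\qquad\qquad\mathcal K(d)=e^{C_1T-3d}\quad(d>n).$$
Fix $T$ so large that $\sum_{k\in\mathbb Z}\mathcal K(|k|)e^{|k|/n}\le1/2$, and put $\varepsilon_0=1/L$. Iterate the bound, and use (2.6) for the remaining fraction of a period. ∎

Lemma 1 gives a stationary measure $\pi_p$ with $\pi_p(U_j^q)\le C_q$. Setting all coordinates to zero as in (2.8) gives
$$|P_s\varphi(x)-\pi_p(\varphi)|\le\sum_j[P_s\varphi]_j\big(U_j(x)^2+C\big).\tag{2.9}$$
So $\pi_p$ is unique, and hence translation invariant. The identity $\operatorname{Cov}(\varphi,\varphi')=2\int_0^\infty\pi_p(\nabla P_s\varphi\cdot\nabla P_s\varphi')\,ds$ gives
$$|\operatorname{Cov}(\varphi,\varphi')|\le C\sum_{k,l}e^{-c|k-l|}[\varphi]_k[\varphi']_l.\tag{2.10}$$
Finally, let $\psi=\int_0^\infty(P_s\varphi-\pi_p(\varphi))\,ds$, which solves $\mathcal L_p\psi=\pi_p(\varphi)-\varphi$. Then
$$\pi_{p'}(\varphi)-\pi_p(\varphi)=\pi_{p'}\big((b_{p'}-b_p)\cdot\nabla\psi\big).\tag{2.11}$$
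Each component of $b_{p'}-b_p$ is bounded by $C|p'-p|U_j$. Hence $\pi_p(\varphi)$ is Lipschitz in $p$, with constant $C[\varphi]$. Letting $p'\to p$ in (2.11) shows that it is differentiable.

### 2.3 The Self-Consistent Friction

Let $\varepsilon\le\varepsilon_0$ be small, $0\le\lambda\le1/\delta$ and $0<h<\varepsilon$. The map $a\mapsto h\,\pi_{(\lambda,h,a)}(x_0)$ is a contraction of $[-\varepsilon,\varepsilon]$. Write its fixed point as $a=h\hat m$. The mean $\hat m=\hat m(\lambda,h)$ is then differentiable, and Lipschitz with constant $C$.

**Proposition 5.** *At the fixed point,*
$$\pi(x_0^2)=1,\qquad\frac{\delta^2}{16}\,h\le\hat m\le h,\qquad\partial_h\hat m\ge-C\sqrt h .$$

*Proof.* The energy balance $1+h\hat m=(1+a)\pi(x_0^2)$ gives the first claim.

Write $\pi=f\Gamma$. Its Fisher information is finite by (iii) and convexity. The entropy balance reads
$$I_0=\int(h-ax_0)\,\partial_0f\,d\Gamma=h\hat m .$$
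Gaussian integration by parts gives $|\hat m|\le\sqrt{I_0}$ and $|\pi(x_ix_k)|\le\sqrt{I_0}$ for $i\ne k$. The first inequality implies $0\le\hat m\le h$. The momentum balance gives
$$h=(1+a)\hat m-\lambda\pi(B_0)\le\frac4\delta\sqrt{h\hat m},$$
which is the lower bound.

For the derivative, let $\Psi=\int_0^\infty(P_sM-N\hat m)\,ds$, so that $[\Psi]_k\le C$ for all $k$. By (2.11) and translation invariance, $\partial_h\pi_p(x_0)=\pi(\partial_0\Psi)$. Put $\Psi_n=\Psi-\Psi^{(n)}$, with $A_n$ centred at $0$. By (2.8), $\|\Psi_n\|_2\le Cn$. Integrating by parts and using (2.10),
$$\begin{aligned}\pi(\partial_0\Psi)=\pi(\partial_0\Psi_n)&=\operatorname{Cov}(\Psi_n,x_0)+\pi\big(\Psi_n(\hat m-\partial_0\log f)\big)\\&=\operatorname{Cov}(\Psi,x_0)+O(e^{-cn}+nh).\end{aligned}$$
Now $\operatorname{Cov}(\Psi,x_0)=N^{-1}\int_0^\infty\operatorname{Cov}(P_sM,M)\,ds$ is the integral of an autocovariance, so it is nonnegative. The choice $n=\lceil h^{-1/2}\rceil$ gives $\partial_h\pi_p(x_0)\ge-C\sqrt h$. The claim follows from
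$$\partial_h\hat m=\frac{\partial_h\pi_p(x_0)+\hat m\,\partial_a\pi_p(x_0)}{1-h\,\partial_a\pi_p(x_0)}.\tag{2.12}$$
∎

## 3 Equivalence between the Reversible and Irreversible Models

We choose $\varepsilon$ small depending on $\delta$, then $R$ large, and finally let $N\to\infty$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-q})$ for every $q$, uniformly in the initial datum. Following [22], we write $Y\prec Y'$ if $|Y|\le N^\kappa Y'$ w.o.p. for every $\kappa>0$. The letter $\omega$ stands for any quantity that is $\prec N^{-1/2}$, uniformly over the times considered. The constants in these probability bounds may depend on $R$.

### 3.1 Matching the Parameters

For $\sqrt{R/5}\le r\le R$ define
$$\lambda(r)=\frac r\gamma,\qquad h(r)=\frac R{\gamma r},\qquad\hat p(r)=(\lambda,h,h\hat m),\qquad\hat\alpha_N(r)=\frac{R\hat m}r=\frac{\hat m}h\,\frac{R^2}{\gamma r^2}.$$
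Here $\lambda\le1/\delta$. Both $h\le\sqrt5\,R^{-1/10}/\delta$ and $1/\gamma$ are smaller than $\varepsilon$. The map $\hat p$ is Lipschitz in $\log r$ with constant $C$.

By Proposition 5, $\hat\alpha_N\ge2$ for $r\le R^{3/5}$, and $\hat\alpha_N(R)\le1/2$. On $\mathcal J$ we have $\lambda=1/\delta$ and $h=R/(\delta r^2)$, so
$$\frac{d\log\hat\alpha_N}{d\log r}=-1-\frac{2h\,\partial_h\hat m}{\hat m}\le-\frac12 .\tag{3.1}$$
Thus $\hat\alpha_N=1$ at a unique point $r_N$. By Proposition 5, $r_N$ satisfies (1.2).

Appendix A shows that $\pi_p(\varphi)$ converges as $N\to\infty$ for local $\varphi$, exponentially fast and uniformly in $p$. The same then holds for $\hat m$ and $\hat\alpha_N$, and by (3.1) for $r_N$. Let $\mu_r$ be the limiting law of $rx$ under $\pi_{\hat p(r)}$, and let $r_R=\lim r_N$.

This proves the assertions of the Theorem that precede (a). It also shows that $\mu_r(g)$ is Lipschitz in $r$ and that $\hat\alpha$ inherits the slope bound (3.1).

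### 3.2 Reduction to Additive Noise

By the Markov property it suffices to prove (b) at $t=N$.

We first show that in the irreversible model, w.o.p., $r^2\ge R/5$ for $1\le t\le N^2$. While $r^2\le R/4$, the rate $\gamma$ is constant. Put $\gamma'=1+\gamma(1-1/N)$. Since $|\sum_jB_j|\le2Nr^2$, the process $r^2+2RM/(N\gamma')$ has drift
$$-2r^2+\frac{2R}{\gamma'}\Big(R+\frac1N\sum_jB_j\Big)\ge\frac{R^2}{\gamma'}-\frac R2\ge R .$$
It differs from $r^2$ by at most $R/100$, and its quadratic variation grows at rate $O(1/N)$. Over an interval of length $\theta$ spent in this region, $r^2$ therefore gains at least $R\theta-R/50-(1+\theta)\omega$. So $r^2$ reaches $R/4$ before $t=1$, and afterwards stays above $R/5$. We restart the process at $t=1$.

Put $u=X/r$ and $m=N^{-1}\sum_ju_j$, so that $|m|\le1$. In the time $d\tau=\gamma\,dt$, both models give
$$du=\Big[\lambda B(u)+h(\mathbf 1-mu)-\big(1-\tfrac1N\big)u\Big]d\tau+\sqrt2\,\Pi\,dW.\tag{3.2}$$
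The radius is constant in the reversible model. In the irreversible one, $d\log r/d\tau=hm-1/\gamma$.

We remove the projection $\Pi$ by reversing the skew-product decomposition of the Ornstein–Uhlenbeck process. Let $\rho$ be an independent solution of
$$d\rho=\Big(\frac{1-1/N}\rho-\rho\Big)ds+\sqrt{2/N}\,d\beta,\qquad\rho(0)=1,$$
where $\beta$ is a scalar Brownian motion. Since $\sqrt N\rho$ is the norm of an $N$-dimensional Ornstein–Uhlenbeck process, $\rho=1+\omega$ for $s\le N^{3/2}$. Set $d\tau=\rho^{-2}ds$ and $y=\rho u$. Itô's formula and Lévy's characterization of Brownian motion give exactly
$$dy=b_{p_s}(y)\,ds+\sqrt2\,d\widetilde W,\qquad p_s=\big(\lambda\rho^{-3},\ h\rho^{-1},\ hm\rho^{-2}\big).\tag{3.3}$$
If $\rho$ leaves $[1/2,2]$ or $r^2$ falls below $R/5$, we freeze $p_s$. W.o.p. this does not happen, and in any case $p_s\in\mathcal P_{1/2}$. The time $t=N$ corresponds to an $s$ of order $N$. All estimates below are for $s\le N^{3/2}$.

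Put $s_0=(\log N)^2$. Initially $\ell_j\le C\sqrt N$, so (2.4) gives $\|U_j(y_s)\|_q\le C_q$ for $s\ge s_0$. The same holds for the weights built from $\ell'$. Use a time grid of mesh $N^{-10}$, on whose cells $y$ moves by $\prec N^{-4}$, together with (2.2). This gives, uniformly for $s\ge s_0$,
$$\max_jU_j(z)\prec1\qquad\text{for all $z$ with }|z_k|\le2|y_{s,k}|+\tfrac12.\tag{3.4}$$

We also need a bound without a factor $N^\kappa$ for $V=N^{-1}\sum_jU_j^2$. By (2.3), $\mathcal LV\le C-V$. By (2.5),
$$\sum_j|\partial_k\ell_j|\le C\max_j\ell_j^4.\tag{3.5}$$
So the quadratic variation of $V(y_s)$ grows at a rate $\prec1/N$. Consequently, w.o.p., $V(y_s)\le C$ for all $s\ge2s_0$.

### 3.3 Closing the Feedback

Let $[\varphi]\le1$ and $p\in\mathcal P_\varepsilon$. By Proposition 4, $[P_s\bar\varphi]_j\le Ce^{-cs}/N$, where $P_s$ is the semigroup with the fixed parameter $p$.

For $s\ge3s_0$, apply Itô's formula to $s'\mapsto P_{s-s'}\bar\varphi(y_{s'})$ on $[s-s_0,s]$. The initial value is $\pi_p(\varphi)+\omega$, by (2.9). The martingale has quadratic variation at most $C/N$, since $V\le C$. The drift is at most $Ce^{-c(s-s')}|p_{s'}-p|\,V$. Therefore
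$$|\bar\varphi(y_s)-\pi_p(\varphi)|\le C\int_0^se^{-c(s-s')}|p_{s'}-p|\,ds'+\omega .\tag{3.6}$$
By (2.11), (3.4) and a union bound over fine grids, (3.6) holds simultaneously for all $s$ and $p$. We may thus take the random value $p=\hat p(r_s)$.

Define
$$d_s=|m_s-\hat m(r_s)|,\qquad v_s=\Big|\frac{d\log r_s}{ds}\Big|,\qquad Q_s=\int_0^se^{-c(s-s')}(\varepsilon d_{s'}+v_{s'})\,ds' .$$
We have $|p_{s'}-\hat p(r_s)|\le\varepsilon d_{s'}+C\int_{s'}^sv+\omega$. Hence (3.6) becomes
$$|\bar\varphi(y_s)-\pi_{\hat p(r_s)}(\varphi)|\le CQ_s+\omega.\tag{3.7}$$
In particular, $\varphi=x_0$ gives $d_s\le CQ_s+\omega$.

*Reversible model.* Here $v=0$. So $\dot Q\le-(c-C\varepsilon)Q+\omega$, and $Q=\omega$ for $s\ge4s_0$.

*Irreversible model.* Put $G(r)=h\hat m-1/\gamma=(\hat\alpha_N(r)-1)/\gamma$. This function is Lipschitz in $\log r$ with constant $C\varepsilon$, and
$$\frac{d\log r}{ds}=G(r)+O(\varepsilon d_s)+\omega .$$
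For small $\varepsilon$ we obtain
$$\dot Q\le-\frac c2Q+|G|+\omega,\qquad\Big|\frac{d|G|}{ds}\Big|\le C\varepsilon\,(|G|+\varepsilon Q)+\omega .$$
It follows that $Y=Q-4|G|/c$ satisfies $\dot Y\le-(c/3)Y+\omega$. For $s\ge4s_0$ we thus have $Q\le4|G|/c+\omega$, and so
$$\frac{d\log r}{ds}=\big(1+O(\varepsilon)\big)G(r)+\omega .$$
By Section 3.1, $G$ has the sign of $r_N-r$, and $|G|\ge c_R|\log(r/r_N)|$ with $c_R>0$ independent of $N$. Hence $r-r_N$, $G$ and $Q$ are all $\omega$ for $s\ge5s_0$.

Let $r_*$ be the fixed radius in the reversible model, and $r_*=r_N$ in the irreversible one. Write $\pi_*=\pi_{\hat p(r_*)}$. By (3.4) and (3.7), at $t=N$ both models satisfy
$$r-r_*\prec N^{-1/2},\qquad\bar\varphi(u)-\pi_*(\varphi)\prec N^{-1/2},\qquad\max_jU_j(u)\prec1.\tag{3.8}$$
The probability bounds are uniform over all $\varphi$ with $[\varphi]\le1$. Taking for $\varphi$ a multiple of $g(r_*x)$ proves (b).

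Since the initial datum is arbitrary, (3.8) also holds in every stationary state. Appendix B derives (a) from it, and Appendix A proves (c).

*Proof of the Corollary.* Apply (a) to $g=X_0^2$ and $g=X_0$, and use the slope bound (3.1). Either matching condition implies $r-r_R=O(N^{-1+\kappa})$. The conclusions follow from (a) and the Lipschitz dependence of $\mu_r(g)$ on $r$. ∎

## 4 Summary and Conclusions

For the strongly forced Lorenz '96 model with weak conservative noise, fixing the viscosity and fixing the energy lead to the same local statistics in the thermodynamic limit. Up to the factor $N^\kappa$, the error has the order $1/N$ familiar from equilibrium ensembles. The limit is taken at fixed forcing. The common state is out of equilibrium, since its mean and its entropy production per site are strictly positive by Proposition 5.

Spatial mixing, concentration of the viscosity and the absence of collective oscillations are all obtained as conclusions. They rest on Proposition 4, which holds however strong the nonlinearity is compared with the noise, provided $h$ and $a$ are small enough. Large forcing supplies this smallness, because it drives the system to amplitudes at which $h$ is of order $R^{-1/3}$.

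The result has the following limits.

- It does not settle the deterministic case $\delta=0$. One may let $\delta\to0$ slowly as $R\to\infty$. The noise then vanishes relative to the nonlinear motion, but it remains fast compared with the viscous damping.
- We have not estimated $R_0(\delta)$, so we do not claim to cover the forcings simulated in [2].
- Properties (3) and (4) are not addressed. They depend on large deviations and on the linearized flow over infinite times, which local convergence does not control.

## Appendix A. The Infinite Lattice

**Convergence of $\pi_p$.** Let $\varphi$ be local. On the ring of $N$ sites, let $\psi$ be the function in (2.11). By Proposition 4, $|\partial_k\psi|\le Ce^{-c|k|}U_k$, where $C$ now depends on $\varphi$.

Regard $\psi$ as a function on a ring of $N'>N$ sites, through the coordinates $-N/2<k\le N/2$. The two generators act differently on $\psi$ only at the sites next to the cut, where $|\partial_k\psi|\le Ce^{-cN}U_k$. At such a site, $\ell_k$ on the small ring is at most $\max(\ell'_k,\ell'_{k\mp N})$ on the large ring. Hence Lemma 1 gives
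$$|\pi_p^{N'}(\varphi)-\pi_p^N(\varphi)|=\big|\pi_p^{N'}\big((\mathcal L^{N'}-\mathcal L^N)\psi\big)\big|\le Ce^{-cN}.$$
The limiting measure inherits exponential decay of correlations from (2.10). Its coordinates have all exponential moments.

**Proof of (c).** By (a), the coordinates have moments bounded uniformly in $N$, so the stationary processes are tight. By (b), $r\to r_R$ and $\nu\to1$ in probability in both models. Also $\Pi_{jk}$ tends to the identity matrix for fixed $j,k$. Every limit point therefore solves
$$dX_j=\big(B_j(X)+R-(1+\delta r_R)X_j\big)dt+\sqrt{2\delta r_R^3}\,dW_j,\qquad j\in\mathbb Z,$$
and has law $\mu_{r_R}$ at each time.

Let $X,X'$ be two such solutions with the same initial value and noise, and let $z=X-X'$. Then
$$|z_j(t)|\le K\int_0^t\mathcal A_j\sum_{|k-j|\le2}|z_k|\,dt',\qquad\mathcal A_j=1+\sum_{|k-j|\le2}(|X_k|+|X_k'|).$$
The exponential moments give $\mathbb E\mathcal A_j^n\le K_q\,n!\,q^{-n}$ for every $q$. Iterating $n$ times and using Hölder's inequality,
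$$\mathbb E|z_j(t)|\le K_q(n+1)(5Kt/q)^n .$$
This tends to zero when $q>5Kt$. So pathwise uniqueness holds in this class. The Yamada–Watanabe argument [23] gives uniqueness in law, which proves (c). ∎

## Appendix B. The Rate of Convergence of the Averages

Let $\varphi$ be local, and let $\psi$ be the function in (2.11) for $p=\hat p(r_*)$. Constants may now depend on $\varphi$.

**Second derivatives.** We claim that
$$|\partial_j\psi|\le Ce^{-c|j|}U_j,\qquad|\partial_i\partial_j\psi|\le Ce^{-c|i|-c|j|}U_iU_j.\tag{B.1}$$
The first bound follows from Proposition 4. For the second, put $\sigma=\min(s,1)$ and $F=P_{s-\sigma}\varphi$, so that $\partial_jP_s\varphi=\mathbb E[\nabla F(x_\sigma)\cdot\xi(\sigma)]$. Differentiate in $x_i$, using the version of (2.7) for functionals of the path, with $\zeta(s')=(1-s')e_i$:
$$\partial_i\partial_jP_s\varphi=(1-\sigma)\,\mathbb E\big[\nabla\partial_i\varphi(x_\sigma)\cdot\xi\big]+\mathbb E\big[\nabla F(x_\sigma)\cdot(\tilde\xi+\xi D_\sigma)\big].$$
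Here $\tilde\xi$ solves the linearized equation from zero, with the source $\lambda\,\partial^2B(\zeta,\xi)$. At site $k$ this source is bounded by $C\sum_{|l-k|\le2}|\xi_l|$. The proof of Lemma 2 therefore applies to $|\xi_k|+|\tilde\xi_k|$. Moreover,
$$\mathbb E\big[U_k|\xi_k||D_\sigma|\big]\le(\mathbb E\,U_k\xi_k^2)^{1/2}\,\|U_k\|_2^{1/2}\,\|D_\sigma\|_4\le Ce^{-|k-j|}U_j(x)U_i(x).$$
Since $[F]_k\le Ce^{-cs-c|k|}$, we get $|\partial_i\partial_jP_s\varphi|\le Ce^{-cs-c|j|}U_iU_j$. Exchange $i$ and $j$, take the geometric mean, and integrate over $s$. This proves (B.1).

**Concentration of the response.** Put $\theta_h=\sum_j\partial_j\psi$ and $\theta_a=-\sum_jx_j\partial_j\psi$. By (2.11), their means under $\pi_*$ are $\partial_h\pi_p(\varphi)$ and $\partial_a\pi_p(\varphi)$. We claim that, for $\theta=\theta_h,\theta_a$, in the stationary state,
$$\bar\theta(u)-\pi_*(\theta)\prec N^{-1/2}.\tag{B.2}$$
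Let $x'$ be $x$ with the coordinates $|k|>(\log N)^2$ set to zero. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$\theta^*(x)=\theta(x')\prod_j\chi\big(\ell_j(x')-\kappa\log N\big).$$
By (B.1) and (3.5), $[\theta^*]\le N^{4\kappa}$ for large $N$. If $\max_jU_j(x)\le N^\kappa$, then $\theta^*(x)-\theta(x)=O(N^{-10})$. This condition holds w.o.p. both for $u$ and under $\pi_*$. Applying (3.8) to $N^{-4\kappa}\theta^*$ proves (B.2), because $\kappa$ is arbitrary.

**Stationarity.** Write $h_*=h(r_*)$ and $m_*=\hat m(r_*)$. For $r\in\mathcal J$, the generator of (3.2) applied to $\bar\psi(u)$ is
$$\pi_*(\varphi)-\bar\varphi+(h-h_*)\bar\theta_h+(hm-h_*m_*)\bar\theta_a+\frac1N\big(u\cdot\nabla\bar\psi-u\cdot\nabla^2\bar\psi\,u\big).\tag{B.3}$$
By (B.1) and (3.8), the last term is $\prec1/N$ and the whole expression is $\prec N^{-1/2}$.

Multiply $\bar\psi(u)$ by $\prod_j\chi(\ell_j(u)-\log N)$ and, in the irreversible model, by a smooth cutoff in $r$ that is supported inside $\mathcal J$ and equals $1$ near $r_R$. The product and its first two derivatives are polynomially bounded in $N$. The cutoffs are identically $1$ near the configuration w.o.p.

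Let $\langle\cdot\rangle$ be the stationary expectation restricted to that event. Write $\approx$ for equality up to $O(N^{-1+\kappa})$ for every $\kappa>0$. By stationarity, $\gamma(r)$ times (B.3) has mean $\approx0$. A product of two factors $\prec N^{-1/2}$ is $\prec1/N$. So we may replace $\gamma(r)$ by $\gamma(r_*)$, and $\bar\theta_h,\bar\theta_a$ by their means. This gives
$$\langle\bar\varphi(u)\rangle-\pi_*(\varphi)\approx\partial_h\pi_p(\varphi)\,\langle h-h_*\rangle+\partial_a\pi_p(\varphi)\big(m_*\langle h-h_*\rangle+h_*\langle m-m_*\rangle\big).\tag{B.4}$$
For $\varphi=x_0$, comparison with (2.12) yields $\langle m-m_*\rangle\approx\partial_h\hat m\,\langle h-h_*\rangle$.

In the reversible model $h=h_*$. In the irreversible model the energy balance says that $r(Rm-r)$ has mean zero. Since $Rm_*=r_*$ and $r=\sqrt{R/(\delta h)}$, linearization gives
$$\Big(\partial_h\hat m+\frac{m_*}{2h_*}\Big)\langle h-h_*\rangle\approx0 .$$
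By Proposition 5, the bracket is at least $\delta^2/64$. Hence in both models $\langle h-h_*\rangle$, $\langle r-r_*\rangle$ and $\langle m-m_*\rangle$ are $\approx0$. By (B.4), $\langle\bar\varphi(u)\rangle\approx\pi_*(\varphi)$.

Finally, take $\varphi(x)=g(r_*x)$ and $\varphi_1(x)=x\cdot(\nabla g)(r_*x)$. By Taylor's formula and (3.8),
$$\bar g(X)-\bar\varphi(u)-(r-r_*)\,\pi_*(\varphi_1)\prec1/N .$$
On the exceptional event, $\bar g$ is polynomially bounded because $|X|\le R\sqrt N$. So the stationary mean of $\bar g$ is $\approx\pi_*(\varphi)$. By Section 3.1 this is exponentially close to $\mu_r(g)$ in the reversible model, and to $\mu_{r_R}(g)$ in the irreversible one. This proves (a). ∎
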